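\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\bx}{\mathbf x}
\newcommand{\be}{\mathbf e}
\newcommand{\Lop}{\mathscr L}
\newcommand{\Dop}{\mathscr D}
\newcommand{\Tay}{\mathsf T}
\newcommand{\uin}{u_{\mathrm{in}}}
\newcommand{\huin}{\widehat u_{\mathrm{in}}}
\newcommand{\hu}{\widehat u}
\newcommand{\hR}{\widehat R}
\newcommand{\eps}{\varepsilon}
\newcommand{\jx}{\langle\bx\rangle}
\newcommand{\nm}[1]{\|#1\|}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}

\title{\bf Inertial instability of Couette flow under every compactly supported perturbation}
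\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Navier--Stokes equations with Coriolis force near Couette flow in $\R^3$, with Coriolis coefficient $f\in(0,1)$, and put $\Lambda=\sqrt{f(1-f)}$. Fan, Han and Wang proved Hadamard instability by constructing special initial data whose shape depends on their size. We show that no choice of data is needed. For \emph{every} nonzero, smooth, compactly supported perturbation $\uin$, however small, the strong solution either blows up in finite time or satisfies $\limsup_{t\to\infty}t^{-1}\ln\nm{u(t)}_{L^2}\ge\Lambda/2$. Moreover, as $\delta\to0$, the solution issued from $\delta\uin$ reaches any prescribed $L^2$ norm at time $(1+o(1))\Lambda^{-1}\ln\delta^{-1}$, and the linearized semigroup has norm comparable to $e^{\Lambda t}$. The main proof shows that a slowly growing solution has to stay in the Schwartz class, and that a nonzero solution with compactly supported data cannot do so.
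\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Presentation of the problem}

A shear flow in a rotating fluid is inertially unstable when the imbalance between the Coriolis force and the pressure gradient drives displaced fluid away from equilibrium. The simplest example is the Couette flow $\overline v=(y,0,0)$, $\overline p=-fy^2/2$, which is a steady solution of
\[
\partial_tv+v\cdot\nabla v+f\be_3\times v=\nu\Delta v-\nabla p,\qquad \dv v=0,\qquad \bx=(x,y,z)\in\R^3 .
\]
Its Rayleigh discriminant is $f(f-1)$, which is negative exactly when $0<f<1$. Throughout the paper
\[
0<f<1,\qquad \nu>0,\qquad \Lambda=\sqrt{f(1-f)} .
\]
The perturbations $u=v-\overline v$ and $q=p-\overline p$ satisfy
\begin{equation}\label{NS}
\begin{cases}
\partial_tu+y\partial_xu+Au+u\cdot\nabla u=\nu\Delta u-\nabla q,\\
\dv u=0,\qquad u(0)=\uin,
\end{cases}
\qquad
A=\begin{pmatrix}0&1-f&0\\ f&0&0\\0&0&0\end{pmatrix},
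\end{equation}
where $q$ is determined by
\begin{equation}\label{press}
-\Delta q=(2-f)\partial_xu_2+f\partial_yu_1+\partial_i\partial_j(u_iu_j).
\end{equation}
Let $\mathcal C$ be the space of real divergence-free fields in $C_c^\infty(\R^3)$. Each $\uin\in\mathcal C$ generates a unique strong solution on a maximal interval $[0,T^{\max})$; see Appendix \ref{app:exist}.

Fan, Han and Wang \cite{FHW} proved that $\overline v$ is unstable in the sense of Hadamard: for each small $\delta$ there is a datum of $H^1$ norm $\delta$ whose solution reaches a fixed small $L^2$ norm at a time of order $\ln\delta^{-1}$. The linearized operator has no eigenfunctions. Their data are pseudo-eigenfunctions, which concentrate in frequency as $\delta\to0$, and they regard this dependence on $\delta$ as unavoidable. This leaves open what happens to a given localized disturbance, and whether any such disturbance can stay small forever. We answer both questions.

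\subsection{Roadmap and main results}

We write the linear part of \eqref{NS} as $\partial_tu=\Lop u$, where, as in \cite{FHW},
\[
\Lop u=\nu\Delta u-y\partial_xu-Au+\nabla\Delta^{-1}\bigl((2-f)\partial_xu_2+f\partial_yu_1\bigr)
\]
acts on $[L^2(\R^3)]^3$. The symbol $\nm{\cdot}$ denotes the $L^2$ norm, or the operator norm on $L^2$. In \cite{FHW} the semigroup is bounded by $C_\eps e^{(\Lambda+\eps)t}$, and the resolvent on $\re\lambda\ge\Lambda+\eps$ by $C\eps^{-1}(1+\eps^{-1})e^{C/\eps}$. We first remove these losses.

\begin{theorem}\label{thm:semi}
There is a constant $C$, depending only on $f$, such that
\[
e^{\Lambda t}\le\nm{e^{t\Lop}}\le Ce^{\Lambda t}\quad(t\ge0),\qquad
\nm{(\lambda-\Lop)^{-1}}\le\frac{C}{\re\lambda-\Lambda}\quad(\re\lambda>\Lambda).
\]
\end{theorem}

Every compactly supported datum attains the rate $\Lambda$ in the linear problem.

\begin{theorem}\label{thm:lin}
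Let $\uin\in\mathcal C\setminus\{0\}$ and $m(t)=\nm{e^{t\Lop}\uin}$. Then:
\begin{enumerate}[\rm(i)]
\item $t^{-1}\ln m(t)\to\Lambda$ as $t\to\infty$;
\item $\nm{\nabla e^{t\Lop}\uin}_{H^1}=o(m(t))$ as $t\to\infty$;
\item for every $\eps>0$ there is $C_\eps$ such that $m(s)\le C_\eps e^{-(\Lambda-\eps)(t-s)}m(t)$ for $0\le s\le t$.
\end{enumerate}
\end{theorem}

As a consequence, Hadamard instability holds along every fixed profile and up to every level.

\begin{theorem}\label{thm:had}
Let $\uin\in\mathcal C\setminus\{0\}$ and $M>0$. For all sufficiently small $\delta>0$, the strong solution $u^\delta$ with datum $\delta\uin$ satisfies $\nm{u^\delta(T^\delta)}=M$ at some first time $T^\delta<T^{\max}$, and
\[
T^\delta=(1+o(1))\Lambda^{-1}\ln\delta^{-1}\qquad\text{as }\delta\to0 .
\]
\end{theorem}

The smallness required of $\delta$ depends on the profile. So Theorem \ref{thm:had} does not exclude that some small data are stabilized by the nonlinearity. Our main result excludes this, and it has no restriction on the size of the datum.

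\begin{theorem}\label{thm:main}
Let $u$ be the strong solution of \eqref{NS} with any datum $\uin\in\mathcal C\setminus\{0\}$.
\begin{enumerate}[\rm(i)]
\item Either $T^{\max}<\infty$, or
\begin{equation}\label{growth}
\limsup_{t\to\infty}\frac1t\ln\nm{u(t)}\ge\frac\Lambda2 .
\end{equation}
In both cases $\sup_{t<T^{\max}}\nm{u(t)}_{H^1}=\infty$.
\item There is $\eps_0=\eps_0(\nu,f)>0$, independent of $\uin$, such that $\nm{\uin}_{H^1}\le\eps_0$ implies $\sup_{t<T^{\max}}\nm{u(t)}>\eps_0$.
\end{enumerate}
\end{theorem}

We do not exclude blow-up. For small data, however, \eqref{growth} also holds for weak continuations past a possible singularity (Remark \ref{rem:weak}). We do not know whether $\Lambda/2$ is optimal, or whether Theorem \ref{thm:main} holds for all Schwartz data. Theorem \ref{thm:lin} does fail for Schwartz data: by \eqref{Q} and \eqref{semi} below, the linear solution decays if $\huin$ has compact support disjoint from $\{\xi_1=0\}$.

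The proof of Theorem \ref{thm:main} has two parts. First, the pressure usually creates algebraic tails at spatial infinity, which appear as non-polynomial terms in the expansion of $\hu$ at $\xi=0$. We show that any such term would excite the long-wave instability. A slowly growing solution therefore has no tails (Proposition \ref{prop:schw}).

Second, a solution without tails has Gaussian decay, so $\hu$ is entire. In particular it is regular on the complex cone $\xi\cdot\xi=0$, where the symbol of the pressure is singular. The shear carries certain complex frequencies across this cone twice, and along these trajectories $\hu$ is controlled by the quadratic term alone. This lets us improve the Gaussian decay repeatedly, until a Carleman inequality forces $u$ to vanish (Proposition \ref{prop:rigid}).

\subsection{Literature review}

The role of the sign of $f(f-1)$ is classical \cite{Bradshaw}, as is the analysis of rotating shear by plane waves with time-dependent wave vector; see, for instance, \cite{SC}. For $f=0$, stability thresholds were obtained on $\mathbb T\times\R\times\mathbb T$ in \cite{BGM,WZ} and on $\mathbb T\times\R^2$ in \cite{CYY}. For rotating Couette flow in the stable regime we refer to \cite{HSX,CDW,LSWWZ}. The closest earlier work is \cite{FHW}, and we know of no stronger result for $0<f<1$ in $\R^3$. Theorem \ref{thm:main} is an analogue of the hair-trigger effect for reaction--diffusion equations \cite{AW}, in a setting with no sign condition and no comparison principle.

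Several ingredients come from earlier work. The unknowns $\Delta u_2$ and $\partial_zu_1-\partial_xu_3$ are standard and are used, for example, in \cite{HSX}. The observation that the excess of the local growth rate over $\Lambda$ is $O(\xi_1^2/|\xi|^2)$, hence integrable along characteristics, is from \cite{FHW}. The proof of Theorem \ref{thm:had} is a bootstrap in the manner of \cite{GS}. For the ordinary Navier--Stokes equations, the link between spatial decay and algebraic conditions on the moments of $u\otimes u$ is due to Dobrokhotov and Shafarevich \cite{DS} and to Brandolese and Meyer \cite{BM}; see also \cite{Br}. The Carleman weight in Lemma \ref{lem:carl} is adapted from Escauriaza, Kenig, Ponce and Vega \cite{EKPV}.

\subsection{Organization of the paper}

Section \ref{sec:pre} sets up the equations in Fourier variables. Section \ref{sec:lin} proves Theorem \ref{thm:semi} and weighted versions of it. Section \ref{sec:lininst} proves Theorem \ref{thm:lin}, and Section \ref{sec:nonlin} proves Theorems \ref{thm:had} and \ref{thm:main}. The appendix contains the local theory and three weighted inequalities.

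\section{Preliminary}\label{sec:pre}

We use $\hu(\xi)=\int e^{-i\xi\cdot\bx}u\,d\bx$ and $\jx=(1+|\bx|^2)^{1/2}$. For complex vectors the dot product is bilinear, $\xi^2=\xi\cdot\xi$, and $|\xi|$ is the Hermitian norm. Except in Theorem \ref{thm:semi}, constants may depend on $f$, $\nu$ and the solution. A bound containing $\eps$ is asserted for every $\eps>0$, with a constant depending on $\eps$.

Put $R=u\otimes u$, $\Dop=\partial_t-\xi_1\partial_{\xi_2}$, and
\[
P(\xi)=I-\frac{\xi\otimes\xi}{\xi^2},\qquad
B(\xi)v=-Av+\frac{(2-f)\xi_1v_2+f\xi_2v_1}{\xi^2}\,\xi .
\]
Then \eqref{NS} and \eqref{press} become
\begin{gather}
(\Dop+\nu\xi^2)\hu=B\hu+N,\qquad N=-iP\hR\xi,\label{FNS}\\
\xi^2\widehat q=i\bigl((2-f)\xi_1\hu_2+f\xi_2\hu_1\bigr)-\xi\cdot\hR\xi .\label{Fq}
\end{gather}
With $\eta=\xi_3\hu_1-\xi_1\hu_3$, a direct computation using $\xi\cdot\hu=0$ gives
\begin{equation}\label{OS}
\begin{aligned}
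(\Dop+\nu\xi^2)(\xi^2\hu_2)&=-f\xi_3\eta+\xi^2N_2,\\
(\Dop+\nu\xi^2)\eta&=-(1-f)\xi_3\hu_2+\xi_3N_1-\xi_1N_3 .
\end{aligned}
\end{equation}
The forcing terms in \eqref{OS} are linear in $\hR$ with polynomial coefficients.

The characteristics of $\Dop$ are $S_t\xi=(\xi_1,\xi_2-t\xi_1,\xi_3)$. For real $\xi$ and $t\ge0$ we have $(1+t)^{-1}|\xi|\le|S_t\xi|\le(1+t)|\xi|$ and
\begin{equation}\label{Q}
Q_t(\xi):=\int_0^t(S_s\xi)^2ds=t\Bigl(\xi_1^2+\xi_3^2+\bigl(\xi_2-\tfrac t2\xi_1\bigr)^2+\tfrac{t^2}{12}\xi_1^2\Bigr)\ge\frac t6|\xi|^2 .
\end{equation}
Let $\partial_t\Phi(t,\xi)=B(S_t\xi)\Phi(t,\xi)$ with $\Phi(0,\xi)=I$. Then
\begin{equation}\label{semi}
\widehat{e^{t\Lop}g}(S_t\xi)=e^{-\nu Q_t(\xi)}\Phi(t,\xi)\widehat g(\xi).
\end{equation}
We write $E(t)$ for $e^{t\Lop}$ acting on Fourier transforms, and $\mathbb P$ for the Leray projection.

We shall also use the following form of the two-constants theorem. It follows from the one-variable theorem \cite[Section 4.3]{Ransford}, applied in each variable in turn and then along a chain of polydiscs.

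\begin{lemma}\label{lem:two}
Let $\Omega\subset\mathbb C^3$ be a bounded connected open set, let $\mathcal Z\subset\Omega$ be a nondegenerate closed cube in $i\R\times i\R\times\R$, and let $\mathcal Y\subset\Omega$ be compact. There is $\theta\in(0,1)$ such that every bounded holomorphic $h$ on $\Omega$ satisfies
\[
\sup_{\mathcal Y}|h|\le\bigl(\sup_{\mathcal Z}|h|\bigr)^\theta\bigl(\sup_\Omega|h|\bigr)^{1-\theta}.
\]
\end{lemma}

\section{The linear analysis}\label{sec:lin}

\subsection{The semigroup bound}

For $\xi\in\R^3\setminus\{0\}$ let $n=n(t)=S_t\xi/|S_t\xi|$.

\begin{lemma}\label{lem:Phi}
With $C$ depending only on $f$, we have $|\Phi(t,\xi)|\le Ce^{\Lambda t}$, and
\begin{equation}\label{refined}
|\Phi(t,\xi)v_0|\le C\exp\Bigl(\Lambda t-\frac\Lambda2\int_0^t(1-|n_3|)\,ds\Bigr)|v_0|\qquad\text{if }\xi\cdot v_0=0 .
\end{equation}
Moreover, $|\partial_\xi^\alpha\Phi(t,\xi)|\le C_{\alpha,\eps}e^{(\Lambda+\eps)t}|\xi|^{-|\alpha|}$ for every $\alpha$.
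\end{lemma}

\begin{proof}
By continuity we may assume $\xi_3\ne0$. Let $v(t)=\Phi(t,\xi)v_0$. From the form of $B$, the quantity $d=S_t\xi\cdot v$ is constant.

Suppose first that $d=0$, and set
\[
p=\sqrt{1-f}\,|S_t\xi|\,v_2,\qquad r=-\sqrt f\,\operatorname{sgn}(\xi_3)(\xi_3v_1-\xi_1v_3),\qquad h^2=|p|^2+|r|^2 .
\]
Since $(\xi_1^2+\xi_3^2)|v|^2=|S_t\xi|^2|v_2|^2+|\xi_3v_1-\xi_1v_3|^2$, the function $h^2$ is comparable to $(\xi_1^2+\xi_3^2)|v|^2$. The computation leading to \eqref{OS} gives
\begin{equation}\label{pr}
p'=n_1n_2\,p+\Lambda|n_3|\,r,\qquad r'=\Lambda|n_3|\,p .
\end{equation}
Hence $h'\le(|n_1n_2|+\Lambda|n_3|)h$. Now
\[
|n_1n_2|\le\frac\Lambda4n_2^2+\frac{n_1^2}\Lambda\le\frac\Lambda2(1-|n_3|)+\frac{n_1^2}\Lambda,
\qquad
\int_\R n_1^2\,dt\le\pi .
\]
This proves \eqref{refined}.

For general $v_0$, the vector $\tilde v=v-d\,S_t\xi/|S_t\xi|^2$ is orthogonal to $S_t\xi$. It solves $\tilde v'=B\tilde v+F$, where $F$ is orthogonal to $S_t\xi$ and $|F|\le C|d|/|S_t\xi|\le C(1+t)|v_0|$. The propagator from time $s$ to time $t$ is $\Phi(t-s,S_s\xi)$, so Duhamel's formula gives $|v(t)|\le Ce^{\Lambda t}|v_0|$.

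Finally, $|\partial^\alpha_\xi[B(S_t\xi)]|\le C_\alpha(1+t)^{2|\alpha|}|\xi|^{-|\alpha|}$. The last assertion follows by differentiating the equation for $\Phi$ and using Duhamel's formula inductively.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:semi}]
By \eqref{semi}, $\nm{e^{t\Lop}}=\sup_{\xi\ne0}e^{-\nu Q_t(\xi)}|\Phi(t,\xi)|$. Lemma \ref{lem:Phi} gives the upper bound. By \eqref{pr}, $\Phi(t,\xi_3\be_3)$ has the eigenvalue $e^{\Lambda t}$, and letting $\xi_3\to0$ gives the lower bound. The resolvent is the Laplace transform of the semigroup, which gives the last estimate.
\end{proof}

\subsection{Weighted estimates}

For an integer $k\ge2$ and a function $h(\xi)$, define
\[
\nm h_{X^k}=\nm h+\sum_{|\alpha|\le k}\bigl\||\xi|^{|\alpha|-k}\partial^\alpha h\bigr\| .
\]
Fix $\chi\in C_c^\infty(\R^3)$ equal to $1$ near $0$, and let $\Tay_j$ denote the Taylor polynomial of degree $j$ at $\xi=0$. Then
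\begin{equation}\label{hardy}
\nm{\jx^kg}\le C\nm{\widehat g}_{X^k},\qquad \nm{\widehat g-\chi\Tay_{k-2}\widehat g}_{X^k}\le C\nm{\jx^kg}.
\end{equation}
The second bound is the iterated Hardy inequality in $\R^3$. Note also that $\chi h\in X^k$ whenever $h$ is smooth on $\R^3\setminus\{0\}$ and homogeneous of degree at least $k-1$.

\begin{lemma}\label{lem:weight}
For vector fields $h$ and matrix fields $H$, $G$,
\begin{gather}
\nm{E(t)h}_{X^k}\le Ce^{(\Lambda+\eps)t}\nm h_{X^k},\qquad
\nm{E(t)(PH\xi)}_{X^k}\le Ct^{-1/2}e^{(\Lambda+\eps)t}\nm H_{X^k},\label{Xk}\\
\nm{e^{t\Lop}\mathbb P\dv G}_{W}\le Ct^{-1/2}e^{(\Lambda+\eps)t}\nm G_{W}.\label{W}
\end{gather}
In \eqref{W}, $\nm\cdot_W$ is either a Sobolev norm $\nm\cdot_{H^j}$ with $j\ge0$, or the norm $\nm{\jx^2\,\cdot\,}$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:Phi} and \eqref{Q}, the multiplier in \eqref{semi} satisfies
\[
|\partial^\alpha(e^{-\nu Q_t}\Phi)|\le Ce^{(\Lambda+\eps)t}|\xi|^{-|\alpha|}e^{-ct|\xi|^2}.
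\]
An additional factor $P(\xi)\xi_j$ costs $Ct^{-1/2}$, and composition with $S_t$ costs a power of $1+t$. The Leibniz rule gives \eqref{Xk}, and the Sobolev case of \eqref{W} follows in the same way. For the weighted case, write $\widehat G=(\widehat G-\chi\widehat G(0))+\chi\widehat G(0)$. Apply \eqref{hardy} and \eqref{Xk}, noting that $\chi P\widehat G(0)\xi\in X^2$.
\end{proof}

\section{The linear instability}\label{sec:lininst}

\begin{proof}[Proof of Theorem \ref{thm:lin}]
Write $u^L=e^{t\Lop}\uin$. By \eqref{semi}, $m$ is continuous and positive, and by Theorem \ref{thm:semi}, $m(t)\le Ce^{\Lambda t}$.

\medskip\noindent\textbf{Step 1 (Proof of (i)).}
Let $k=(\xi_2,\xi_3)$. Since $\huin$ is entire and nonzero, there is a least $l\ge0$ for which $W(k)=\partial_{\xi_1}^l\huin(0,k)$ is not identically zero. By minimality, $\xi_2W_2+\xi_3W_3=0$ and
\[
\partial_{\xi_1}^l\hu^L(t,0,k)=e^{-\nu t|k|^2}\Phi(t,(0,k))W(k).
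\]
When $\xi_1=0$, \eqref{pr} gives $(p+r)'=\Lambda|n_3|(p+r)$. The initial value of $p+r$ is
\[
\sqrt{1-f}\,|k|W_2-\sqrt f\,|\xi_3|W_1 .
\]
Suppose it vanishes on a nonempty open set. Then $(1-f)(\xi_2^2+\xi_3^2)W_2^2=f\xi_3^2W_1^2$ on $\mathbb C^2$. Unless both sides are identically zero, the left side vanishes to odd order along $\xi_2=i\xi_3$ and the right side to even order. Hence $W_1=W_2=0$, and then $W_3=0$, a contradiction.

We can therefore choose $k$ with $p(0)+r(0)\ne0$ and $\Lambda|\xi_3|/|k|-\nu|k|^2\ge\Lambda-\eps$. For this $k$,
\[
|\partial^l_{\xi_1}\hu^L(t,0,k)|\ge ce^{(\Lambda-\eps)t}.
\]
On a small ball around $(0,k)$, Lemma \ref{lem:Phi} bounds the $H^{2l+4}$ norm of $\hu^L(t)$ by $Ce^{(\Lambda+\eps)t}$. By interpolation, $e^{(\Lambda-\eps)t}\le Cm(t)^{1/2}e^{(\Lambda+\eps)t/2}$. Thus $m(t)\ge ce^{(\Lambda-3\eps)t}$, which proves (i).

\medskip\noindent\textbf{Step 2 (Proof of (ii)).}
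Fix a small $\sigma>0$. Given $s>0$, call an initial frequency $\xi$ \emph{good} if
\[
\nu\xi_3^2\le\sigma\qquad\text{and}\qquad|S_\tau\xi-\xi_3\be_3|\le\sigma|\xi_3|\quad\text{for }0\le\tau\le2s .
\]
If the first condition fails, then $e^{-\nu Q_s}\le e^{-\sigma s}$. If the second fails, the affine function $\tau\mapsto S_\tau\xi-\xi_3\be_3$ has modulus at least $\sigma|\xi_3|/10$ on at least half of $[0,s]$, and there $1-|n_3|\ge c\sigma^2$. By \eqref{refined}, the frequencies that are not good contribute at most $Ce^{(\Lambda-c_\sigma)s}$ to $\nm{u^L(s)}_{H^2}$, with $c_\sigma>0$. By (i), this is $o(m(s))$. Good frequencies satisfy $\nu|S_\tau\xi|^2\le2\sigma$ on $[0,2s]$. Since $\sigma$ is arbitrary, (ii) follows.

\medskip\noindent\textbf{Step 3 (Proof of (iii)).}
For good $\xi$ we have $|n_1n_2|\le\sigma^2$ and $|n_3|\ge1-\sigma^2$ on $[0,2s]$. Let $I=2\re(p\overline r)$, so that $|I|\le h^2$, and let $\Lambda_\sigma=\Lambda(1-\sigma^2)-\sigma^2$. By \eqref{pr},
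\[
I'=n_1n_2I+2\Lambda|n_3|h^2\ge2\Lambda_\sigma h^2\ge2\Lambda_\sigma I,\qquad (h^2)'\le Ch^2\le CI' .
\]
The second inequality gives $I(s)\ge ch^2(s)-h^2(0)$. The first then gives
\[
h^2(t)\ge I(t)\ge e^{2\Lambda_\sigma(t-s)}\bigl(ch^2(s)-h^2(0)\bigr),\qquad s\le t\le2s .
\]
Multiply by $e^{-2\nu Q_s}/(\xi_1^2+\xi_3^2)$, use $\nu(Q_t-Q_s)\le2\sigma(t-s)$, and integrate over the good frequencies. By Step 2,
\[
m(t)^2\ge e^{2(\Lambda_\sigma-2\sigma)(t-s)}\bigl(c\,m(s)^2-o(m(s)^2)-C\bigr).
\]
Taking $\sigma$ small proves (iii) when $s$ is large and $s\le t\le2s$. If $s$ is bounded and $t\le2s$, (iii) holds by compactness. If $t\ge2s$, then (i) gives
\[
m(s)/m(t)\le Ce^{-\Lambda(t-s)+\eps t/2}\le Ce^{-(\Lambda-\eps)(t-s)}.\qedhere
\]
\end{proof}

\section{The nonlinear instability}\label{sec:nonlin}

\subsection{The escape time of a fixed profile}

\begin{proof}[Proof of Theorem \ref{thm:had}]
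Let $T$ be the first time at which $\delta m(T)=2M$. By Theorem \ref{thm:lin}(i), both $T$ and the first time at which $\delta m=M/2$ equal $(1+o(1))\Lambda^{-1}\ln\delta^{-1}$. Put
\[
D(t)=\frac{\nm{u^\delta(t)-\delta u^L(t)}_{H^2}}{\delta m(t)},\qquad \vartheta(t)=\frac{\nm{u^L(t)}_{L^\infty}}{m(t)} .
\]
It suffices to show that $T<T^{\max}$ and that $\sup_{[0,T]}D\to0$ as $\delta\to0$.

By Theorem \ref{thm:lin}(ii), $\nm{u^L}_{H^2}\le Cm$, and $\vartheta$ is bounded and tends to $0$. As long as $D\le1$,
\[
\nm{u^\delta\otimes u^\delta}_{H^2}\le C\nm{u^\delta}_{L^\infty}\nm{u^\delta}_{H^2}\le C(\vartheta+D)(\delta m)^2 .
\]
Take $\eps=\Lambda/6$. For $s\le t\le T$, Theorem \ref{thm:lin}(iii) gives
\[
m(s)/m(t)\le Ce^{-(\Lambda-\eps)(t-s)},\qquad \delta m(s)\le CMe^{-(\Lambda-\eps)(T-s)} .
\]
Duhamel's formula and \eqref{W} then yield
\[
D(t)\le CM\int_0^t(t-s)^{-1/2}e^{-\Lambda(T-s)/2}(\vartheta+D)(s)\,ds .
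\]
By H\"older's inequality, $D(t)^3\le C_M\int_0^te^{-3\Lambda(T-s)/4}(\vartheta^3+D^3)\,ds$. Gr\"onwall's lemma gives
\[
D(t)^3\le C_M\int_0^Te^{-3\Lambda(T-s)/4}\vartheta(s)^3\,ds .
\]
The right side tends to $0$ as $T\to\infty$. For small $\delta$, a continuity argument shows that $D<1$ on $[0,T]$, and that the solution exists beyond $T$.
\end{proof}

\subsection{Slow growth forces rapid spatial decay}

\begin{proposition}\label{prop:schw}
Let $\uin\in\mathcal C$. Suppose that $T^{\max}=\infty$ and $\nm{u(t)}\le Ce^{\gamma t}$ for some $0\le\gamma<\Lambda/2$. Then $u$ and $q$ are bounded in the Schwartz space on every bounded time interval.
\end{proposition}

We expand $\hu$ at $\xi=0$ into homogeneous terms. Let $R_j(t,\xi)$ be the term of degree $j$ in the Taylor expansion of $\hR(t,\cdot)$, whenever the moments of $R$ of order $j$ exist. Recall that $\huin(0)=0$. Set $g_{-1}=g_0=0$, and for $j\ge1$ define $g_j(t,\xi)$ by
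\begin{equation}\label{gj}
\Dop g_j=Bg_j-\nu\xi^2g_{j-2}-iPR_{j-1}\xi,\qquad g_j(0)=(\Tay_j-\Tay_{j-1})\huin .
\end{equation}
Integration along characteristics shows that $g_j$ is homogeneous of degree $j$ and real analytic in $\xi\ne0$, and that $\xi\cdot g_j=0$. We can rewrite \eqref{gj} as
\begin{equation}\label{gpi}
\Dop g_j+Ag_j+\xi\pi_j=-\nu\xi^2g_{j-2}-iR_{j-1}\xi ,
\end{equation}
where $\xi^2\pi_j=-(2-f)\xi_1g_{j,2}-f\xi_2g_{j,1}-i\xi\cdot R_{j-1}\xi$.

\begin{lemma}\label{lem:poly}
Let $J\ge1$ and $0<\theta\le1$. Suppose that $T^{\max}=\infty$ and
\[
\int\jx^{J-1+\theta}|u(t)|^2d\bx\le Ce^{\gamma't}\qquad\text{for some }0\le\gamma'<\Lambda .
\]
Then for $j\le J$ the functions $g_j(t,\cdot)$ and $\pi_j(t,\cdot)$ are polynomials, with coefficients $O(e^{\Lambda t})$. Moreover,
\begin{equation}\label{rem}
\Bigl|\hu-\sum_{j\le J}g_j\Bigr|\le Ce^{(\Lambda+\eps)t}|\xi|^{J+\theta}\qquad\text{for }|\xi|\le1 .
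\end{equation}
\end{lemma}

\begin{proof}
\textbf{Step 1 (The remainder).}
Let $\mathcal A=\{1/2\le|\xi|\le1\}$. By Lemma \ref{lem:Phi} and induction on $j$, every $\xi$-derivative of $g_j$ is $O(e^{(\Lambda+\eps)t})$ on $\mathcal A$. The difference $w=\hu-\sum_{j\le J}g_j$ satisfies $w(0)=O(|\xi|^{J+1})$ and
\[
(\Dop+\nu\xi^2-B)w=-iP(\hR-\Tay_{J-1}\hR)\xi-\nu\xi^2(g_{J-1}+g_J).
\]
By hypothesis, $|\hR-\Tay_{J-1}\hR|\le Ce^{\gamma't}|\xi|^{J-1+\theta}$. Duhamel's formula and Lemma \ref{lem:Phi} give \eqref{rem}.

\medskip\noindent\textbf{Step 2 (The $g_j$ grow more slowly than $e^{\Lambda t}$).}
Fix $j\le J$. By the Vandermonde determinant, there are numbers $c_1,\dots,c_J$ with $\sum_kc_k2^{-ki}=\delta_{ij}$ for $1\le i\le J$. By homogeneity,
\[
\rho^jg_j(t,\xi)=\sum_kc_k(\hu-w)(t,2^{-k}\rho\xi),\qquad0<\rho\le1 .
\]
Since $\nm{u(t)}\le Ce^{\gamma't/2}$, we obtain
\[
\nm{g_j(t)}_{L^2(\mathcal A)}\le C\rho^{-J-3/2}e^{\gamma't/2}+C\rho^\theta e^{(\Lambda+\eps)t}.
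\]
Take $\rho=e^{-\kappa t}$ with $\kappa>0$ small, and then $\eps<\theta\kappa$. The right side then has exponential rate less than $\Lambda$. We interpolate with the bounds of Step 1 on derivatives of high order. This gives $\Lambda_1\in(\gamma',\Lambda)$ such that every $\xi$-derivative of $g_j$ and $\pi_j$, $j\le J$, is $O(e^{\Lambda_1t})$ on $\mathcal A$.

\medskip\noindent\textbf{Step 3 (Division).}
We argue by induction on $j$, so the right side of \eqref{gpi} is a polynomial in $\xi$. For real $\lambda\in(\Lambda_1,\Lambda)$, let $G$ and $\Pi$ be the Laplace transforms in time of $g_j$ and $\pi_j$ at $\lambda$. They are smooth for $\xi\ne0$, and
\[
(\lambda-\xi_1\partial_{\xi_2}+A)G+\xi\Pi=\text{polynomial},\qquad\xi\cdot G=0 .
\]
Let $G^l(k)$ and $\Pi^l(k)$, where $k=(\xi_2,\xi_3)\ne0$, be their Taylor coefficients of order $l$ in $\xi_1$ at $\xi_1=0$. With $G^{-1}=0$ and $\Pi^{-1}=0$,
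\[
\begin{pmatrix}\lambda&1-f&0&0\\ f&\lambda&0&\xi_2\\0&0&\lambda&\xi_3\\0&\xi_2&\xi_3&0\end{pmatrix}
\begin{pmatrix}G^l\\ \Pi^l\end{pmatrix}
=\begin{pmatrix}\partial_{\xi_2}G^{l-1}-\Pi^{l-1}\be_1\\-G_1^{l-1}\end{pmatrix}+\text{polynomial}.
\]
The determinant of this matrix is
\[
d(k)=(\Lambda^2-\lambda^2)\xi_3^2-\lambda^2\xi_2^2 .
\]
Since $0<\lambda<\Lambda$, it is a product of two distinct \emph{real} linear forms.

Suppose $(G^{l-1},\Pi^{l-1})$ is a polynomial. By Cramer's rule, so is $d\,(G^l,\Pi^l)$. Since $(G^l,\Pi^l)$ is continuous for $k\ne0$, this polynomial vanishes on both lines $\{d=0\}$, and it is therefore divisible by $d$. By induction on $l$, every $G^l$ is a homogeneous polynomial of degree $j-l$. In particular $G^l=0$ for $l>j$.

This holds for all $\lambda$ in an interval. Apply any continuous linear functional on $C(\mathbb S^1)$ that annihilates the homogeneous polynomials of degree $j-l$, and use the uniqueness theorem for Laplace transforms. We find that, for each $t$, the Taylor series of $g_j(t,\cdot)$ in $\xi_1$ at $\xi_1=0$ is a polynomial in $\xi$. By analyticity, $g_j(t,\cdot)$ equals this polynomial. Finally, \eqref{gpi} shows that $\xi\pi_j$ is a polynomial, and hence so is $\pi_j$.
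\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:schw}]
Put $w_k(t)=\nm{\jx^ku(t)}$.

\medskip\noindent\textbf{Step 1 (Low moments).}
Consider the linear equation
\[
v(t)=e^{t\Lop}\uin-\int_0^te^{(t-s)\Lop}\mathbb P\dv(v\otimes u)\,ds .
\]
We have $\huin\in X^2$ and $u\in L^\infty_{\rm loc}([0,\infty);L^\infty)$. By Lemma \ref{lem:weight}, Picard iteration gives a solution with $\nm{\jx^2v}$ locally bounded, and the solution is unique in $L^\infty_{\rm loc}L^2$. Hence $v=u$. So, for $k=2$, the function $w_k$ is locally bounded and
\begin{equation}\label{volt}
w_k(t)\le Ce^{(\Lambda+\eps)t}+C\int_0^t(t-s)^{-1/2}e^{(\Lambda+\eps)(t-s)}\nm{u(s)}_{L^\infty}w_k(s)\,ds .
\end{equation}

Next, test \eqref{NS} with $\jx u$. The gradient of the linear part of the pressure is a Calder\'on--Zygmund operator applied to $u$. It is bounded on $L^2(\jx\,d\bx)$, because $\jx$ is an $A_2$ weight \cite[Chapter V]{Stein}. The quadratic part of the pressure is bounded in $L^{3/2}$ by $C\nm u_{L^3}^2$. Therefore
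\[
\frac d{dt}\int\jx|u|^2\le C\int\jx|u|^2+C\nm u_{L^3}^3,\qquad \nm u_{L^3}^3\le C(\nm u^6+\nm{\nabla u}^2).
\]
Together with the energy identity \eqref{energy}, this gives
\begin{equation}\label{mom1}
\int\jx|u(t)|^2d\bx\le Ce^{Ct}.
\end{equation}
Since $2\gamma<\Lambda$, H\"older's inequality shows that Lemma \ref{lem:poly} applies with $J=1$ and $\theta$ small.

\medskip\noindent\textbf{Step 2 (The energy decreases).}
We now know that $g_1=-iW(t)\xi$ for a matrix $W$, and that $\pi_1$ is independent of $\xi$. The matrix $W$ is antisymmetric, because $\xi\cdot g_1=0$. Equation \eqref{gpi} reads
\[
W'-W\be_2\be_1^{\intercal}+AW+i\pi_1I=\int u\otimes u\,d\bx .
\]
Its $(1,2)$ and $(2,1)$ entries are $W_{12}'=\int u_1u_2$ and $W_{21}'=\int u_1u_2$. Hence
\begin{equation}\label{noprod}
\int u_1u_2\,d\bx=0\qquad\text{for all }t .
\end{equation}
By \eqref{energy}, $\nm{u(t)}$ is nonincreasing and $\int_0^\infty\nm{\nabla u}^2dt<\infty$. Then \eqref{enstrophy} gives $\nm{\nabla u(t)}\to0$. By Appendix \ref{app:exist}, all Sobolev norms of $u$ are bounded on $[0,\infty)$. In particular $\nm{u(t)}_{L^\infty}\to0$.

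It follows that, whenever $w_k$ is locally bounded and satisfies \eqref{volt},
\begin{equation}\label{wk}
w_k(t)\le Ce^{(\Lambda+\eps)t}.
\end{equation}
Indeed, multiply \eqref{volt} by $e^{-(\Lambda+2\eps)t}$, and absorb the part of the integral where $s$ is large. Thus \eqref{wk} holds for $k=2$.

\medskip\noindent\textbf{Step 3 (All moments).}
Suppose \eqref{wk} holds for some $k\ge2$. Since $\nm u$ is bounded,
\[
\int\jx^{k-1}|u|^2\le w_k^{1-1/k}\nm u^{1+1/k}\le Ce^{(1-1/k)(\Lambda+\eps)t}.
\]
For small $\eps$ this rate is less than $\Lambda$. By Lemma \ref{lem:poly} with $J=k-1$ and $\theta=1$, the sum $g=\sum_{j\le k-1}g_j$ is a polynomial with coefficients $O(e^{\Lambda t})$. The function $w=\hu-\chi g$ satisfies $w(0)\in X^{k+1}$ and
\begin{align*}
(\Dop+\nu\xi^2-B)w={}&-iP(\hR-\chi\Tay_{k-1}\hR)\xi\\
&-i\chi PR_{k-1}\xi-\nu\chi\xi^2(g_{k-2}+g_{k-1})+\xi_1(\partial_{\xi_2}\chi)g .
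\end{align*}
Each term on the second line either vanishes near $0$ or is $\chi$ times a homogeneous function of degree at least $k$. So the second line is $O(e^{\Lambda t})$ in $X^{k+1}$. By \eqref{hardy} and \eqref{Xk},
\[
w_{k+1}(t)\le Ce^{(\Lambda+\eps)t}+C\int_0^t(t-s)^{-1/2}e^{(\Lambda+\eps)(t-s)}\nm{\jx^{k+1}R(s)}\,ds .
\]
We have $\nm{\jx^{k+1}R}\le\nm{\jx u}_{L^\infty}w_k$. The norm $\nm{\jx u}_{L^\infty}$ is locally bounded, by interpolation on unit balls between $w_2$ and $\nm u_{H^3}$. Hence $w_{k+1}$ is locally bounded. Using instead $\nm{\jx^{k+1}R}\le\nm u_{L^\infty}w_{k+1}$, we obtain \eqref{volt}, and then \eqref{wk}, for $k+1$.

So \eqref{wk} holds for all $k$. Interpolation with the Sobolev bounds shows that $u$ is locally bounded in the Schwartz space.

\medskip\noindent\textbf{Step 4 (The pressure).}
By \eqref{rem}, the $g_j$ are the Taylor terms of $\hu$. The right side of \eqref{Fq} is a Schwartz function whose Taylor terms are $-i\xi^2\pi_j$, and each $\pi_j$ is a polynomial. Thus $\widehat q$ is smooth at $0$, and $q$ is locally bounded in the Schwartz space.
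\end{proof}

\subsection{Rapid spatial decay forces vanishing}

\begin{proposition}\label{prop:rigid}
Let $\uin\in\mathcal C$ and $T^{\max}>12$. If $u$ and $q$ are bounded in the Schwartz space on $[0,12]$, then $\uin=0$.
\end{proposition}

We assume these hypotheses throughout this subsection, and $0\le t\le12$. In preparation for the proof we give three lemmas.

\begin{lemma}\label{lem:gauss}
There is $c_0>0$ such that $|\partial^\alpha u|+|\partial^\alpha q|\le C_\alpha e^{-c_0|\bx|^2}$ for all $\alpha$. Moreover, for $b\in\R^3$,
\begin{equation}\label{sharpG}
\nm{e^{(S_tb)\cdot\bx}u(t)}\le C_\eps\exp\bigl(\nu Q_t(b)+\eps|b|^2\bigr).
\end{equation}
\end{lemma}

\begin{proof}
\textbf{Step 1 (Gaussian decay).}
Let $\mu_k=\nm{|\bx|^ku}$. Since $|\bx||u|$ is bounded, \eqref{press} and Lemma \ref{lem:mellin} give, for $k\ge2$,
\begin{equation}\label{qk}
\nm{|\bx|^{k-1}q}\le C(\mu_k+k\mu_{k-2}).
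\end{equation}
All constants in this step are independent of $k$. Testing \eqref{NS} with $|\bx|^{2k}u$, we find
\[
\tfrac12(\mu_k^2)'\le Ck^2\mu_{k-1}^2+Ck\mu_k^2+k\int|\bx|^{2k-1}|u|^3+2k\nm{|\bx|^{k-1}q}\,\mu_k .
\]
Use $\mu_{k-1}^2\le\mu_k\mu_{k-2}$, the bound on $|\bx||u|$, and \eqref{qk}. This gives $\mu_k'\le C_0k\mu_k+C_0k^2\mu_{k-2}$. Also $\mu_k(0)\le C^{k+1}$, and $\int_0^t(1+s)^{k/2-1}ds\le\frac2k(1+t)^{k/2}$. Induction on $k$ therefore yields, for $C_1$ large,
\[
\mu_k(t)\le C_1^{k+1}k^{k/2}(1+t)^{k/2}e^{C_0kt},\qquad k\ge1 .
\]
Summing the exponential series and using \eqref{qk}, we see that $e^{c|\bx|^2}u$ and $e^{c|\bx|^2}q$ are bounded in $L^2$ for some $c>0$. Interpolation on unit balls with the Sobolev bounds gives the first assertion, with $c_0=c/4$.

\medskip\noindent\textbf{Step 2 (The sharp constant).}
Let $0<\eps<\nu$ and $0<\sigma_0<c_0$. Put
\[
\sigma(t)=\sigma_0e^{-2t},\qquad\varphi=(S_tb)\cdot\bx+\sigma|\bx|^2,\qquad v=e^\varphi u .
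\]
Then $\varphi_t+y\varphi_x\le-\sigma|\bx|^2$, and
\[
\tfrac12\tfrac d{dt}\nm v^2+\nu\nm{\nabla v}^2=\int\bigl(\varphi_t+y\varphi_x+\nu|\nabla\varphi|^2+u\cdot\nabla\varphi\bigr)|v|^2-\int v_1v_2-\int e^\varphi\nabla q\cdot v .
\]
Since $\partial_i\partial_j(u_iu_j)=\partial_iu_j\,\partial_ju_i$ and $\nabla u$ is bounded, \eqref{press} gives $|\Delta q|\le C|\nabla u|$. By Lemma \ref{lem:horm},
\[
\nm{e^\varphi\nabla q}\le C\sigma^{-1/2}\bigl(\nm{\nabla v}+\nm{|\nabla\varphi|v}\bigr).
\]
By Young's inequality,
\[
\tfrac12\tfrac d{dt}\nm v^2\le\int\bigl(-\sigma|\bx|^2+(\nu+2\eps)|\nabla\varphi|^2+C_{\eps,\sigma_0}\bigr)|v|^2 .
\]
We have $(\nu+2\eps)|\nabla\varphi|^2\le(\nu+3\eps)|S_tb|^2+C_\eps\sigma^2|\bx|^2$. Choose $\sigma_0$ with $C_\eps\sigma_0\le1$. Since $\nm{v(0)}\le Ce^{C|b|}$, Gr\"onwall's lemma gives \eqref{sharpG} after renaming $\eps$.
\end{proof}

In particular $\hu$, $\widehat q$ and $\hR$ are entire in $\xi$. So \eqref{OS} holds on all of $\mathbb C^3$, and \eqref{FNS} holds wherever $\xi^2\ne0$. The fact that $R$ is quadratic enters through the bound
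\begin{equation}\label{half}
|\hR(t,a+ib)|\le\nm{e^{b\cdot\bx/2}u(t)}^2,\qquad a,b\in\R^3,
\end{equation}
which halves Gaussian exponents. For $t_0\in(0,1)$ define the entire function
\[
V_{t_0}(\zeta)=e^{\nu Q_{t_0}(\zeta)}\,\hu(t_0,S_{t_0}\zeta).
\]

\begin{lemma}\label{lem:null}
Let $\mathcal Z$ be a sufficiently small closed cube in $i\R\times i\R\times\R$ centred at $(i,10i,2)$. For each $t_0\in(0,1)$ there are $c,C>0$ such that
\[
|V_{t_0}(\lambda\zeta)|\le Ce^{-c\lambda^2}\qquad\text{for }\zeta\in\mathcal Z,\ \lambda\ge1 .
\]
\end{lemma}

\begin{proof}
Write $\zeta=(i\beta_1,i\beta_2,\alpha)$ and $\beta=(\beta_1,\beta_2,0)$. Then
\[
D(s):=(S_s\zeta)^2=\alpha^2-\beta_1^2-(\beta_2-s\beta_1)^2
\]
is real. At the centre of the cube, $D=3-(10-s)^2$, and $Q_s(\beta)=s(101-10s+s^2/3)\ge29s$ for $s\le12$. Hence, if the cube is small, $D$ has two simple zeros $8<s_-<s_+<12$ and is positive between them. Moreover,
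\[
Q_s(\zeta)+\tfrac12Q_s(\beta)=s\alpha^2-\tfrac12Q_s(\beta)\le-10s,\qquad0\le s\le12 .
\]
By \eqref{sharpG} and \eqref{half},
\[
|e^{\nu Q_s(\lambda\zeta)}\hR(s,\lambda S_s\zeta)|\le C_\eps e^{(-10\nu s+\eps)\lambda^2}.
\]
Put
\[
Y(s)=e^{\nu Q_s(\lambda\zeta)}\hu_2(s,\lambda S_s\zeta),\qquad Z(s)=\lambda^{-1}e^{\nu Q_s(\lambda\zeta)}\eta(s,\lambda S_s\zeta).
\]
These functions are $C^1$ on $[0,12]$, including at $s_\pm$. By \eqref{OS},
\begin{equation}\label{YZ}
(DY)'=-f\alpha Z+F_1,\qquad Z'=-(1-f)\alpha Y+F_2,
\end{equation}
where $\varrho:=\sup_{[t_0,12]}(|F_1|+|F_2|)\le Ce^{-c\lambda^2}$.

Integrate $\re(DY\overline Z)'$ over $[s_-,s_+]$. The boundary terms vanish, so
\[
\int_{s_-}^{s_+}\bigl(f\alpha|Z|^2+(1-f)\alpha D|Y|^2\bigr)ds=\re\int_{s_-}^{s_+}\bigl(F_1\overline Z+DY\overline{F_2}\bigr)ds .
\]
Thus $\nm Z_{L^2(s_-,s_+)}\le C\varrho$. Let $s_0=(s_-+s_+)/2$. Integrating the first equation of \eqref{YZ} from $s_-$ gives
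\begin{equation}\label{Yavg}
|Y(s)|\le\frac C{|s-s_-|}\Bigl|\int_{s_-}^s(|Z|+\varrho)\,ds'\Bigr|,\qquad t_0\le s\le s_0 .
\end{equation}
On $(s_-,s_0)$ this is at most $C\varrho|s-s_-|^{-1/2}$. Hence $\int_{s_-}^{s_0}|Z'|\le C\varrho$, and therefore $|Z(s_-)|\le C\varrho$.

For $t_0\le s\le s_-$ let $Z^*(s)=\sup_{[s,s_-]}|Z|$. By \eqref{YZ} and \eqref{Yavg}, $Z^*(s)\le C\varrho+C\int_s^{s_-}Z^*$. Gr\"onwall's lemma gives $|Y(t_0)|+|Z(t_0)|\le C\varrho$. Finally, $\hu_1$ and $\hu_3$ are recovered from $\hu_2$, $\eta$ and $\xi\cdot\hu=0$, because $\zeta_1^2+\zeta_3^2=\alpha^2-\beta_1^2$ is close to $3$.
\end{proof}

Call $K>0$ \emph{admissible} if there is $t_K>0$ such that, for all $k$ and all $\eps>0$,
\begin{equation}\label{adm}
\nm{e^{b\cdot\bx}u(t)}_{H^k}\le C_{k,\eps}\,e^{(K\nu t+\eps)|b|^2},\qquad0\le t\le t_K,\ b\in\R^3 .
\end{equation}
By Lemma \ref{lem:gauss}, $\nm{e^{b\cdot\bx}u}_{H^j}\le C_je^{C|b|^2}$ with $C$ independent of $j$. Interpolating with $j$ large, we see that it suffices to verify \eqref{adm} for $k=-3$. In particular, \eqref{sharpG} shows that $5/4$ is admissible.

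\begin{lemma}\label{lem:improve}
If $K\le5/4$ is admissible, then so is $3K/4$.
\end{lemma}

\begin{proof}
\textbf{Step 1 (Set-up).}
Let $\sigma>0$ be small in terms of $K$, and put $\kappa=(1+\sigma)K/2$. Choose $t_0<\min\{1,t_K\}$ so small that, for $0\le s\le t_0$, $b\in\R^3$ and $\zeta\in\mathbb C^3$,
\[
(1-\sigma)|b|^2\le|S_sb|^2\le(1+\sigma)|b|^2,\qquad|(S_s\zeta)^2-\zeta^2|\le\tfrac\sigma2|\zeta|^2 .
\]
For $\zeta=a+ib$ put $U(s)=\hu(s,S_s\zeta)$ and $r(s)=-\re(S_s\zeta)^2$. Then
\[
r_-:=(1-\sigma)|b|^2-(1+\sigma)|a|^2\le r(s)\le(1+\sigma)|b|^2-(1-\sigma)|a|^2=:r_+ .
\]
Define the cones
\[
\Gamma=\{r_->\kappa|b|^2\},\qquad\Gamma'=\{r_-\ge(\kappa+\sigma)|b|^2\},\qquad\mathcal N=\{|\zeta^2|\ge\sigma|\zeta|^2\}.
\]
The cone $\Gamma$ is open and connected. It contains $\mathcal Z$ and $\Gamma'\setminus\{0\}$.

For nonzero $\zeta\in\Gamma\cup\mathcal N$ we have $|(S_s\zeta)^2|\ge c|\zeta|^2$, so $B(S_s\zeta)$ and $P(S_s\zeta)$ are uniformly bounded. By \eqref{FNS}, \eqref{half} and \eqref{adm}, for any $t,t'\in[0,t_0]$, in either order,
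\begin{equation}\label{duh}
|U(t)|\le Ce^{\nu\int_{t'}^tr}|U(t')|+C_\eps|\zeta|\,\Bigl|\int_{t'}^t\exp\Bigl(\nu\int_s^tr+(\kappa\nu s+\eps)|b|^2\Bigr)ds\Bigr| .
\end{equation}
Also $|U(0)|\le Ce^{C|b|}$, because $\uin$ has compact support.

\medskip\noindent\textbf{Step 2 (Propagation of smallness).}
Note that $|V_{t_0}(\zeta)|=e^{-\nu\int_0^{t_0}r}|U(t_0)|$. On $\Gamma$ we have $r\ge\kappa|b|^2$, so \eqref{duh} with $t'=0$ and $t=t_0$ gives
\[
|V_{t_0}(\zeta)|\le C_\eps e^{\eps|\zeta|^2}\qquad\text{on }\Gamma .
\]
Apply Lemma \ref{lem:two} to the components of $V_{t_0}(\lambda\,\cdot)$, with $\mathcal Y=\Gamma'\cap\{|\zeta|=1\}$ and a connected open set $\Omega\Subset\Gamma$ containing $\mathcal Y\cup\mathcal Z$. Using Lemma \ref{lem:null} and taking $\eps$ small, we obtain $c_1>0$ such that
\begin{equation}\label{Vsmall}
|V_{t_0}(\zeta)|\le Ce^{-c_1|\zeta|^2}\qquad\text{on }\Gamma' .
\end{equation}

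\medskip\noindent\textbf{Step 3 (Away from the null cone).}
Let $t\le t_1:=\min\{t_0,c_1/(2\nu)\}$. We claim that
\begin{equation}\label{Ubd}
|U(t)|\le C_\eps(1+|\zeta|)\exp\bigl(((\kappa+5\sigma)\nu t+\eps)|b|^2\bigr)\qquad\text{for }\zeta\in\mathcal N .
\end{equation}
If $\zeta\in\Gamma'$, use \eqref{duh} backwards from $t'=t_0$. The first term equals $Ce^{\nu\int_0^tr}|V_{t_0}(\zeta)|$, which is bounded by \eqref{Vsmall} because $r\le2|b|^2$. In the second term the exponent decreases in $s$, because $r\ge\kappa|b|^2$, so it is largest at $s=t$.

If $\zeta\in\mathcal N\setminus\Gamma'$, then $(1+\sigma)|a|^2>(1-2\sigma-\kappa)|b|^2$. Hence $r_+\le(\kappa+5\sigma)|b|^2$, and we use \eqref{duh} forwards from $t'=0$. This proves \eqref{Ubd}.

\medskip\noindent\textbf{Step 4 (Near the null cone).}
If $\zeta\notin\mathcal N$, then $\bigl||a|^2-|b|^2\bigr|<\sigma|\zeta|^2$, so $|\zeta|\le2|b|$. For $w\in\mathbb C$ with $|w|=2\sigma$,
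\[
|(\zeta+w\overline\zeta)^2|=\bigl|\zeta^2+2w|\zeta|^2+w^2\overline\zeta{}^{\,2}\bigr|\ge(3\sigma-4\sigma^3)|\zeta|^2 .
\]
Thus $\zeta+w\overline\zeta\in\mathcal N$, and its imaginary part has modulus at most $(1+4\sigma)|b|$. By the maximum principle in $w$, \eqref{Ubd} holds for all $\zeta\in\mathbb C^3$ once $\kappa+5\sigma$ is replaced by $K/2+C\sigma$, where $C$ is an absolute constant.

Passing from $\zeta$ to $S_t\zeta$ only changes this constant. For $\sigma$ small we conclude that
\[
|\hu(t,a+ib)|\le C_\eps(1+|a|)\,e^{(\frac34K\nu t+\eps)|b|^2},\qquad0\le t\le t_1 .
\]
Since $a\mapsto\hu(t,a+ib)$ is the Fourier transform of $e^{b\cdot\bx}u(t)$, this gives \eqref{adm} for $3K/4$ with $k=-3$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rigid}]
By finitely many applications of Lemma \ref{lem:improve}, $K=1/400$ is admissible. Let $\tau\le\min\{1,t_K\}$. Then $\nm{e^{b\cdot\bx}\partial^\alpha u(t)}\le Ce^{2K\nu\tau|b|^2}$ for $t\le\tau$. Square this bound, multiply by $e^{-5K\nu\tau|b|^2}$, and integrate in $b$. It follows that $e^{40|\bx|^2/(\nu\tau)}\partial^\alpha u$ is bounded in $L^2$ on $[0,\tau]$, for every $\alpha$.

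Set $\tilde u(t,\bx)=(\nu\tau)^{-1/2}u(\tau t,\sqrt{\nu\tau}\,\bx)$ and $\omega=\operatorname{curl}\tilde u$. Since $u$ and $\nabla u$ are bounded, the vorticity equation gives
\[
|(\partial_t+\tau y\partial_x-\Delta)\omega|\le C\sqrt\tau\,(|\nabla\omega|+|\nabla\tilde u|)\qquad\text{on }[0,1]\times\R^3,
\]
with $C$ independent of $\tau$. Let $\theta(t)=t(1-t)$, and let $\varphi=16|\bx+\rho\theta\be_3|^2-2\rho^2\theta$ be the weight of Lemma \ref{lem:carl}. Since $\Delta\tilde u=-\operatorname{curl}\omega$, Lemma \ref{lem:horm} gives $\nm{e^\varphi\nabla\tilde u}\le C\nm{e^\varphi\nabla\omega}$ at each time.

Take $\psi\in C_c^\infty(0,1)$ equal to $1$ where $\theta\ge1/16$. On the support of $\psi'$,
\[
\varphi\le32|\bx|^2+32\rho^2\theta^2-2\rho^2\theta\le32|\bx|^2 .
\]
Apply Lemma \ref{lem:carl} to $\psi\omega$. For $\tau$ small, the term $C\tau\nm{e^\varphi\psi\nabla\omega}^2$ is absorbed, and
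\[
\rho\,\nm{e^\varphi\psi\omega}_{L^2((0,1)\times\R^3)}\le C\nm{e^{32|\bx|^2}\omega}_{L^2((0,1)\times\R^3)}<\infty .
\]
The right side does not depend on $\rho$. As $\rho\to\infty$, $\varphi\to\infty$ locally uniformly on the set where $\theta>1/8$. Hence $\omega(1/2)=0$, that is, $u(\tau/2)=0$. This holds for all small $\tau$, so $\uin=0$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(i) Suppose that $T^{\max}=\infty$ and that \eqref{growth} fails. Then $\nm{u(t)}\le Ce^{\gamma t}$ for some $0\le\gamma<\Lambda/2$. Propositions \ref{prop:schw} and \ref{prop:rigid} give $\uin=0$, a contradiction. If $T^{\max}<\infty$, the $H^1$ norm is unbounded by Appendix \ref{app:exist}.

(ii) Suppose that $\nm{\uin}_{H^1}\le\eps_0$ and $\nm{u(t)}\le\eps_0$ on $[0,T^{\max})$. By \eqref{energy}, the integral of $\nm{\nabla u}^2$ over any time interval of length at most $1$ is at most $\eps_0^2/\nu$. As long as $\nm{\nabla u}\le1$, \eqref{enstrophy} then gives $\nm{\nabla u(t)}^2\le C\eps_0^2$, with $C=C(\nu,f)$. For small $\eps_0$ this bound persists on $[0,T^{\max})$, which contradicts (i).
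\end{proof}

\begin{remark}\label{rem:weak}\rm
Let $\uin\in\mathcal C\setminus\{0\}$. Let $u\in L^\infty_{\rm loc}([0,\infty);L^2)$ be any global weak solution that agrees with the strong solution on $[0,T^{\max})$ and satisfies Duhamel's formula for \eqref{FNS} and the bound \eqref{mom1}. If $\nm{\uin}_{H^1}\le\eps_0$, then $u$ satisfies \eqref{growth}, whether or not $T^{\max}$ is finite.

Indeed, Lemma \ref{lem:poly} with $J=1$ and the derivation of \eqref{noprod} use only Duhamel's formula, \eqref{mom1} and the growth bound. If \eqref{growth} failed, \eqref{noprod} would thus hold for almost every $t$. By \eqref{energy} we would have $\nm{u(t)}\le\eps_0$ on $[0,T^{\max})$, contrary to Theorem \ref{thm:main}(ii). The same argument gives \eqref{growth} for data of any size with $\int u_{\mathrm{in},1}u_{\mathrm{in},2}\,d\bx\ne0$.
\end{remark}

\appendix
\section{Appendices}

\subsection{Existence of solutions and energy estimates}\label{app:exist}

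By \eqref{Q} and \eqref{semi}, $\nm{e^{t\Lop}}_{H^s\to H^{s+r}}\le Ct^{-r/2}$ for $0<t\le1$ and $r\ge0$. Also $\nm{u\otimes u}_{H^{s-1/2}}\le C\nm u_{H^1}\nm u_{H^s}$ for $s\ge1$. The usual contraction and smoothing arguments therefore apply to
\[
u(t)=e^{t\Lop}\uin-\int_0^te^{(t-s)\Lop}\mathbb P\dv(u\otimes u)\,ds,
\]
with a local existence time that depends only on the $H^1$ norm. For $\uin\in\mathcal C$ they give the following standard facts.
\begin{itemize}
\item There is a unique maximal solution, and $u\in C([0,T^{\max});H^k)$ for all $k$.
\item If $\nm{u(t)}_{H^1}$ is bounded on $[0,T^{\max})$, then $T^{\max}=\infty$ and every $H^k$ norm is bounded on $[0,\infty)$.
\end{itemize}
Testing \eqref{NS} with $u$ and with $-\Delta u$, as in \cite[Appendix A.1]{FHW}, gives
\begin{gather}
\frac12\frac d{dt}\nm u^2+\nu\nm{\nabla u}^2=-\int u_1u_2\,d\bx\le\frac12\nm u^2,\label{energy}\\
\frac d{dt}\nm{\nabla u}^2\le C\bigl(\nm{\nabla u}^2+\nm{\nabla u}^6\bigr),\qquad C=C(\nu,f).\label{enstrophy}
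\end{gather}

\subsection{Three weighted inequalities}

The first two inequalities are classical Carleman estimates for the Laplacian. We include the proofs because the dependence on the parameters matters.

\begin{lemma}\label{lem:mellin}
Let $q$, $F$, $G$ be Schwartz functions on $\R^3$ with $\Delta q=\partial_iF_i+\partial_i\partial_jG_{ij}$. For every integer $k\ge1$, with an absolute constant $C$,
\[
\nm{|\bx|^kq}\le C\bigl(\nm{|\bx|^{k+1}F}+k\nm{|\bx|^kG}\bigr).
\]
\end{lemma}

\begin{proof}
Let $g\in C_c^\infty(\R^3\setminus\{0\})$. We solve $\Delta h=g$ in the form $h=e^{\sigma s}H$, where $|\bx|=e^s$, $\sigma=k+\frac12$ and $H\in L^2(\R\times\mathbb S^2)$. Take the Fourier transform in $s$, with dual variable $\tau$, and expand in spherical harmonics of degree $l$. Then $|\bx|^2\Delta$ acts on $H$ as multiplication by $(\zeta-l)(\zeta+l+1)$, where $\zeta=\sigma+i\tau$. We have
\[
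|\zeta+l+1|\ge\frac{|\zeta|+l}{\sqrt2},\qquad|\zeta-l|\ge\max\Bigl\{\frac12,\frac{|\zeta|+l}{4\sigma+2}\Bigr\}.
\]
So the multiplier is invertible, and Plancherel's theorem gives $|\bx|^{-k-2}h\in L^2$ and
\[
\nm{|\bx|^{-k-1}\nabla h}+k^{-1}\nm{|\bx|^{-k}\nabla^2h}\le C\nm{|\bx|^{-k}g}.
\]
These bounds justify the identity $\int qg=\int(-F_i\partial_ih+G_{ij}\partial_i\partial_jh)$. The lemma follows by duality.
\end{proof}

In the next two proofs we use the fact that $\nm{(\mathsf A-\mathsf S)w}^2\ge\langle[\mathsf A,\mathsf S]w,w\rangle$ when $\mathsf A$ is antisymmetric and $\mathsf S$ is symmetric.

\begin{lemma}\label{lem:horm}
Let $\varphi=\sigma|\bx-\bx_0|^2+c$ with $\sigma>0$. Suppose that $e^{\sigma'|\bx|^2}\partial^\alpha g\in L^2$ for some $\sigma'>\sigma$ and all $\alpha$. Then $4\sigma\nm{e^\varphi\nabla g}^2\le\nm{e^\varphi\Delta g}^2$.
\end{lemma}

\begin{proof}
With $w=e^\varphi g$ we have $e^\varphi\Delta g=(\mathsf S-\mathsf A)w$, where $\mathsf S=\Delta+|\nabla\varphi|^2$ and $\mathsf A=2\nabla\varphi\cdot\nabla+\Delta\varphi$. The commutator is $[\mathsf A,\mathsf S]=8\sigma(-\Delta+|\nabla\varphi|^2)$. It remains to use $\nm{e^\varphi\nabla g}^2\le2\nm{\nabla w}^2+2\nm{|\nabla\varphi|w}^2$.
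\end{proof}

\begin{lemma}\label{lem:carl}
Let $0\le\tau\le1$, $\rho\ge1$, $\theta(t)=t(1-t)$ and $\varphi=16|\bx+\rho\theta\be_3|^2-2\rho^2\theta$. Let $g$ vanish for $t$ near $0$ and $1$, and suppose that all spatial derivatives of $g$ and $\partial_tg$ belong to $e^{-33|\bx|^2}L^2((0,1)\times\R^3)$. Then, with space-time $L^2$ norms and an absolute constant $c>0$,
\[
\nm{e^\varphi(\partial_t+\tau y\partial_x-\Delta)g}^2\ge c\bigl(\nm{e^\varphi\nabla g}^2+\rho^2\nm{e^\varphi g}^2\bigr).
\]
\end{lemma}

\begin{proof}
Write $\mu=16$, $X=\bx+\rho\theta\be_3$, $D_t=\partial_t+\tau y\partial_x$ and $w=e^\varphi g$. The conjugated operator is $\mathsf A-\mathsf S$, where
\[
\mathsf A=D_t+4\mu X\cdot\nabla+6\mu,\qquad\mathsf S=\Delta+4\mu^2|X|^2+2\mu\rho\theta'X_3+2\mu\tau xy-2\rho^2\theta' .
\]
Since $\theta''=-2$,
\begin{align*}
[\mathsf A,\mathsf S]={}&-8\mu\Delta-2\tau\partial_x\partial_y+32\mu^3(x^2+y^2)+24\mu^2\tau xy+2\mu\tau^2y^2\\
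&+32\mu^3X_3^2+(16\mu^2\theta'-4\mu)\rho X_3+2\mu\rho^2\theta'^2+4\rho^2 .
\end{align*}
The second line equals
\[
32\mu^3\Bigl(X_3+\frac{4\mu\theta'-1}{16\mu^2}\rho\Bigr)^2+\rho^2\Bigl(4+\theta'-\frac1{8\mu}\Bigr).
\]
Since $|\theta'|\le1$, this is at least $c(X_3^2+\rho^2)$. In the first line, the terms containing $\tau$ are dominated by the others. Hence
\[
\langle[\mathsf A,\mathsf S]w,w\rangle\ge c\bigl(\nm{\nabla w}^2+\nm{|X|w}^2+\rho^2\nm w^2\bigr).
\]
The lemma follows, because $e^\varphi\nabla g=\nabla w-2\mu Xw$.
\end{proof}

\end{document}
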